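\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[mathscr]{eucal}
\usepackage[margin=2.6cm]{geometry}
\def\R{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\C{\mathscr{C}}
\def\M{\mathscr{M}}
\def\A{\mathscr{A}}
\def\HH{\mathscr{H}}
\def\E{\mathscr{E}}
\def\U{\mathscr{U}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Equality of generalized quasiarithmetic means]{The equality problem of generalized quasiarithmetic means with symmetric beta measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The two-variable Bajraktarevi\'c and Cauchy means are the cases $\alpha=0$ and $\alpha=1$ of a scale of means generated by two functions and the beta distribution with parameters $(\alpha,\alpha)$. Assuming only the continuity of the generators, we solve the equality problem within every class of this scale. We also solve it between two different classes, for all pairs of parameters outside five explicit curves and one point. In every nontrivial solution the common mean is quasiarithmetic. Unless both classes are classical, this mean is generated by an elliptic integral, and the generating pairs solve a Lam\'e equation. On two of the excluded curves and at the excluded point the conclusion is false.
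\end{abstract}

\maketitle

\section{\bf Introduction}

Let $I$ be a nonempty open interval. The \emph{quasiarithmetic mean} generated by a continuous strictly monotone function $\varphi:I\to\R$ is
\[
 \A_\varphi(x,y):=\varphi^{-1}\Big(\frac{\varphi(x)+\varphi(y)}2\Big).
\]
The generators $x^a$ and $\log x$ give the \emph{power means} $\HH_a$ and $\HH_0$, which are the only homogeneous quasiarithmetic means on $\R_+$ \cite{HLP}. Gini means and Stolarsky means are two extensions of power means, and Alzer and Ruscheweyh \cite{AR} proved that these families have no other common members.

Both families are covered by a construction of Losonczi and P\'ales \cite{LP08,LP11}. Let $\C_0(I)$ be the set of pairs $F=(f,g)$ of continuous functions on $I$ for which $g>0$ and $f/g$ is strictly monotone. For a Borel probability measure $\mu$ on $[0,1]$, the \emph{generalized quasiarithmetic mean} is
\[
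 \M_{F;\mu}(x,y):=\Big(\frac fg\Big)^{-1}
 \bigg(\frac{\int f(tx+(1-t)y)\,d\mu(t)}{\int g(tx+(1-t)y)\,d\mu(t)}\bigg).
\]
The measure $(\delta_0+\delta_1)/2$ yields the \emph{Bajraktarevi\'c means}, and the Lebesgue measure yields the \emph{Cauchy means}. We write $F_1\sim F_2$ if $F_2=AF_1$ for an invertible constant matrix $A$. Such pairs generate the same mean. The \emph{equality problem} asks for all other coincidences.

Losonczi solved this problem for Bajraktarevi\'c means with six derivatives \cite{L99} and for Cauchy means with seven \cite{L03}. Losonczi, P\'ales and Zakaria \cite{LPZ} showed that in both cases the nontrivial solutions are quasiarithmetic. They also proved that measures with nonzero third central moment admit only trivial smooth solutions. For other symmetric measures they obtained necessary conditions. Removing the differentiability assumptions is a problem going back to \cite{P02}. For Bajraktarevi\'c means, one continuous derivative is known to suffice \cite{PZ1}. The cases in which one of the two classical means is assumed to be quasiarithmetic were treated in \cite{KP1,KP2}.

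To study two different measures, P\'ales and Zakaria \cite{PZ} introduced a family $\pi(\ell,p)$ of symmetric measures and derived necessary conditions for
\begin{equation}\label{PZ}
 \M_{F_1;\pi(\ell,p)}=\M_{F_2;\pi(\ell,q)}.
\end{equation}
With eight derivatives, they solved the case $(p,q)=(2,\frac23)$, which compares a Bajraktarevi\'c mean with a Cauchy mean. They asked whether continuity is enough.

Our aim is to treat \eqref{PZ} for general $p,q$ and continuous generators. Up to scaling, $\pi(\ell,p)$ is the symmetric beta distribution $\mu_\alpha$ with $\alpha=\frac1p-\frac12$. Writing $\M_{F;\alpha}:=\M_{F;\mu_\alpha}$, we therefore consider
\begin{equation}\label{EQ}
 \M_{F_1;\alpha}=\M_{F_2;\beta}\qquad(0\le\alpha\le\beta,\quad F_1,F_2\in\C_0(I)).
\end{equation}
Define
\begin{align*}
 \E&:=\{(\alpha,\beta): 0<\alpha<\beta,\ \ \beta=3\alpha+1\text{ or }4\alpha\beta=1\}\cup\{(\tfrac16,\tfrac56)\},\\
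 \U&:=\{(\alpha,\beta): 0<\alpha<\beta,\ \ 1\in\{\alpha,\beta,\beta-\alpha\}\}.
\end{align*}
Theorem~\ref{main} lists all solutions of \eqref{EQ} for $(\alpha,\beta)\notin\E\cup\U$. This includes all pairs with $\alpha=\beta$ and all pairs with $\alpha=0$. Unless $\alpha=\beta$ and $F_1\sim F_2$, the common mean is some $\A_\varphi$. If one of the parameters is different from $0$ and $1$, then $\varphi=\int P^{-1/2}$ for a polynomial $P$ of degree at most four.

For every pair in $\E$ we give a solution which is not quasiarithmetic, so $\E$ has to be excluded. For pairs in $\U\setminus\E$ we settle the problem only for power functions. This is enough to find exactly the pairs $\alpha<\beta$ for which the theorem of Alzer and Ruscheweyh holds.

The integrals defining $\M_{F;\alpha}$ are Dirichlet averages, which satisfy the Euler--Poisson--Darboux equation \cite{Car}. The separated solutions of this equation are known \cite{KM}, and they give the sufficiency part of the theorem. The main work is necessity. Regularity is obtained from a rank alternative for tangent directions; an alternative of this kind was used for differentiable generators in \cite{PZ1}. Equal measures are then handled by a Wronskian identity. For different measures, we use Bott's vanishing argument \cite{Bott} to degenerate a hypothetical solution to a self-similar one.

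\section{\bf Auxiliary results on measures}

For $\alpha>0$, let $\mu_\alpha$ be the probability measure on $[0,1]$ with density proportional to $(t(1-t))^{\alpha-1}$. Let $\mu_0:=(\delta_0+\delta_1)/2$. The measure $\pi(\ell,p)$ of \cite{PZ} is symmetric about $\frac12$, and its central moment of order $2k$ is $(4\ell)^k(\frac12)_k/(\frac1p)_k$, where $(a)_k$ is the rising factorial. By \cite[Lemma 2.1]{PZ}, it can exist only if $\ell\le\frac1{16}$ and $p\le2$.

\begin{lemma}\label{pi}
If $0<\ell\le\frac1{16}$ and $0<p\le2$, then $\pi(\ell,p)$ is the image of $\mu_{1/p-1/2}$ under the map $t\mapsto\frac12+4\sqrt\ell\,(t-\frac12)$.
\end{lemma}

\begin{proof}
The central moment of order $2k$ of $\mu_\alpha$ is $4^{-k}(\frac12)_k/(\alpha+\frac12)_k$.
\end{proof}

For a continuous function $F$, put $\lambda:=\alpha(\alpha-1)$ and
\[
 U^\alpha F(x,y):=\int F(tx+(1-t)y)\,d\mu_\alpha(t),\qquad
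 V^\alpha F(x,y):=(x-y)^\alpha U^\alpha F(x,y)\quad(x>y).
\]

\begin{lemma}\label{epd}
Let $U=U^\alpha F$ and $V=V^\alpha F$.
\begin{enumerate}[(a)]
\item If $F$ is $C^2$, then the following equivalent equations hold:
\begin{equation}\label{EPD}
 (x-y)U_{xy}=\alpha(U_x-U_y),\qquad V_{xy}=-\lambda(x-y)^{-2}V.
\end{equation}
For continuous $F$, the second one holds in integrated form on compact rectangles in $\{x>y\}$.
\item If $V(\cdot,y)$ or $V(x,\cdot)$ vanishes on $]y,x[$, then so does $F$.
\item Let $m=\lfloor\alpha\rfloor+1$. If $V(\cdot,y)$ is $C^{k+m}$ on an open interval, then $F$ is $C^k$ there.
\item A symmetric solution of the first equation in \eqref{EPD} which is analytic near a diagonal point is determined there by its diagonal values.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (a) follows by integration by parts and uniform approximation. Assertions (b) and (c) are obvious for $\alpha=0$. For $\alpha>0$, the function $x\mapsto(x-y)^{\alpha-1}V(x,y)$ is a constant multiple of the Riemann--Liouville integral $\mathcal I^\alpha$ of $F(t)(t-y)^{\alpha-1}$. This operator is inverted by $(d/dx)^m\mathcal I^{m-\alpha}$, and $\mathcal I^{m-\alpha}$ preserves local smoothness. For (d), substituting $U=\sum U_k(\frac{x+y}2)(\frac{x-y}2)^{2k}$ gives $2k(2k-1+2\alpha)U_k=U_{k-1}''$.
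\end{proof}

\section{\bf Auxiliary results on generalized quasiarithmetic means}

We call $\varphi$ \emph{elliptic} if $\varphi'=P^{-1/2}$, where $P$ is a polynomial of degree at most four which is positive on $I$. We write $\{X,z\}$ for the Schwarzian derivative of $X$ at $z$.

\begin{lemma}\label{sep}
Let $\varphi$ be $C^6$ with $\varphi'>0$, and put
\[
 P:=(\varphi')^{-2},\quad z:=\frac{\varphi(x)+\varphi(y)}2,\quad n:=\frac{\varphi(x)-\varphi(y)}2,\quad
 E:=\frac{4\sqrt{P(x)P(y)}}{(x-y)^2}.
\]
Then $E_{zn}=0$ if and only if $\varphi$ is elliptic. In that case $E=\mathcal W(n)-\mathcal V(z)$, where $\mathcal W-n^{-2}$ is even and analytic and $\mathcal V\circ\varphi=P'^2/(4P)-P''/3$.
\end{lemma}

\begin{proof}
Differentiation gives $E_{zn}=(x-y)^{-2}eE$, where
\[
 e=\tfrac12(P''(x)-P''(y))(x-y)^2-3(P'(x)+P'(y))(x-y)+6(P(x)-P(y)).
\]
Here $e=e_x=e_{xx}=0$ on the diagonal, and $e_{xxx}=\frac12(x-y)^2P^{(5)}(x)$. This proves the equivalence. The formula for $\mathcal V$ follows from $E=n^{-2}+\frac23\{\varphi^{-1},z\}+O(n^2)$.
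\end{proof}

We say that $F$ is \emph{of type $(\alpha,\varphi)$} if, for some constant $a$,
\begin{equation}\label{type}
 F=(\varphi')^\alpha\cdot Y\circ\varphi,\qquad Y''=(\lambda\mathcal V+a)Y.
\end{equation}
Here $\varphi$ is required to be continuous and strictly increasing if $\alpha=0$, to be $C^1$ with $\varphi'>0$ if $\alpha=1$, and to be elliptic otherwise. We read $(\varphi')^0$ as $1$, and $\lambda\mathcal V$ as $0$ if $\lambda=0$. For elliptic $\varphi$, condition \eqref{type} is equivalent to the following form of Lam\'e's equation:
\begin{equation}\label{lame}
 PF''+(\alpha+\tfrac12)P'F'+\tfrac16\alpha(2\alpha+1)P''F=aF.
\end{equation}

\begin{lemma}\label{suff}
If $F$ is of type $(\alpha,\varphi)$, then $V^\alpha F=b(n)Y(z)$, where $b(n)/n^\alpha$ is analytic and nonzero at $0$. If also $F\in\C_0(I)$, then $\M_{F;\alpha}=\A_\varphi$.
\end{lemma}

\begin{proof}
For $\alpha=0$ and $\alpha=1$, the function $V^\alpha F$ equals $\frac12(Y(z+n)+Y(z-n))$ and $\int_{z-n}^{z+n}Y$, respectively, and the addition formulae apply. Otherwise, let $b$ be the Frobenius solution of $b''=(\lambda\mathcal W+a)b$ for which $b/(2n)^\alpha$ is even and equals $1$ at $0$. The second equation in \eqref{EPD} reads $V_{nn}-V_{zz}=\lambda EV$, so $b(n)Y(z)$ solves it. Lemma~\ref{epd}(d) and analytic continuation give the formula. It shows that $U^\alpha F$ is parallel to $F\circ\A_\varphi$.
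\end{proof}

\begin{proposition}\label{ex}
For each $(\alpha,\beta)\in\E$, equation \eqref{EQ} has a solution on $\R_+$ in power functions whose common mean $M$ is not quasiarithmetic.
\end{proposition}

\begin{proof}
The means below are homogeneous, so it is enough to distinguish them from power means. As $y\to0$, we have $\HH_a(1,y)=2^{-1/a}(1+y^a/a+\cdots)$ for $a>0$, while $\HH_a(1,y)$ has order $\sqrt y$ or $y$ for $a\le0$.

If $\beta=3\alpha+1$, then $F_1=(x^2,1)$ and $F_2=(x^3,x)$ both give
\[
 M(x,y)^2=\Big(\frac{x+y}2\Big)^2+\frac1{2\alpha+1}\Big(\frac{x-y}2\Big)^2.
\]
Since $\alpha>0$, the behavior at $y=0$ leaves only the candidate $\HH_1$, and $M\ne\HH_1$.

Let $4\alpha\beta=1$. Lemma~\ref{suff} and \eqref{lame}, with $P=x^2$ and $P=x$, give
\[
 U^\alpha x^{-2\alpha}=\HH_0^{-2\alpha},\qquad
 U^\alpha x^{1/2-\alpha}=\HH_{1/2}^{1/2-\alpha},\qquad
 U^\beta x^{-1/2-\beta}=\HH_0^{-1}\HH_{1/2}^{1/2-\beta}.
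\]
Hence $F_1=(x^{1/2-\alpha},x^{-2\alpha})$ and $F_2=(x^{-1/2-\beta},1)$ both give $M=\HH_{1/2}^{\kappa}\HH_0^{1-\kappa}$, where $\kappa=\frac{1-2\alpha}{1+2\alpha}\in\,]0,1[$. Here $M(1,y)$ has order $y^{(1-\kappa)/2}$, which excludes all power means.

For $(\frac16,\frac56)$, parametrize $\R_+^2$ by $x=(u+3v)^3(u-v)$ and $y=(u-3v)^3(u+v)$, where $3|v|<u$. Then
\[
 x-y=16u^3v,\qquad
 \partial_x=\frac{(2u+3v)\partial_u+u\partial_v}{16u^2(u+3v)^2},\qquad
 \partial_y=\frac{(2u-3v)\partial_u-u\partial_v}{16u^2(u-3v)^2}.
\]
Using these formulae, one checks that the right-hand sides of
\[
 U^{1/6}x^{1/6}=(u^2-v^2)^{1/3},\qquad U^{5/6}x^{-1/2}=u^{-2},\qquad U^{5/6}x^{-1/6}=u^{-2}(u^2-v^2)^{2/3}
\]
satisfy \eqref{EPD}. These identities therefore hold by Lemma~\ref{epd}(d). Thus $F_1=(x^{1/6},1)$ and $F_2=(x^{-1/6},x^{-1/2})$ both give $M=(u^2-v^2)^2$. We have $M(1,y)=\frac4{27}+cy^{1/3}+\cdots$ with $c\ne0$, whereas $\HH_{1/3}(1,0)=\frac18$.
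\end{proof}

\section{\bf Regularity of the generating functions}

From now on, $\alpha_1=\alpha$, $\alpha_2=\beta$ and $\lambda_i=\alpha_i(\alpha_i-1)$. The case $\lambda_1=\lambda_2=0$ is called \emph{classical}. We put $\iota=0$ in this case and $\iota=1$ otherwise. In this section and the next two, \eqref{EQ} is assumed on $I^2$, and $M$ is the common mean. Write
\[
 \gamma_i:=f_i/g_i,\qquad \theta:=\gamma_2\circ\gamma_1^{-1},\qquad V_i=(u_i,v_i):=V^{\alpha_i}F_i,\qquad \Theta:=u_1/v_1=\gamma_1\circ M.
\]
Then $u_2/v_2=\theta(\Theta)$. The function $V=(V_1,V_2)$ satisfies $V_{xy}=KV$ in integrated form, where $K$ multiplies $V_i$ by $-\lambda_i(x-y)^{-2}$.

Fix $x\in I$. Let $S_x$ be the set of those $y<x$ near which $\Theta(x,\cdot)$ is not constant. This set is relatively closed and has no isolated points. It accumulates at $x$, because $M$ is a strict mean. If an interval $L$ meets $S_x$, then $\Theta(x,L\cap S_x)=\Theta(x,L)$.

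A \emph{variation at $x$} is a function $\tilde V=(\tilde u_1,\tilde v_1,\tilde u_2,\tilde v_2)$ of $y<x$ satisfying $\tilde V'=cKV(x,\cdot)$ for some constant $c$. The variations form a space of dimension $4+\iota$. We put $\Delta_i:=\det(\tilde V_i,V_i)/v_i^2$.

For a compact interval $L$ to the left of $x$, consider the curve
\[
 \Gamma(x'):=\big(\iota x',V(x',\cdot)|_L\big)\in\R\times C(L)^4\qquad(x'\text{ near }x).
\]
It is injective; in the classical case this holds because $V_1$ is $\frac12(F_1(x)+F_1(y))$ or $\int_y^xF_1$. As $x',x''\to x$, we have, locally uniformly in $y$,
\[
 V(x',y)-V(x'',y)=V(x',y_0)-V(x'',y_0)+\iota(x'-x'')\Big(\int_{y_0}^yKV(x,\cdot)+o(1)\Big).
\]
Hence every sequence of normalized secants of $\Gamma$ shrinking to $x$ has a subsequence converging to $(\iota c,\tilde V)$, where $\tilde V$ is a nonzero variation. We call such variations \emph{tangent}. The corresponding normalized increments of $u_i/v_i$ tend to $\Delta_i$.

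\begin{lemma}\label{graph}
Let $L$ be an open interval meeting $S_x$. Let $\Xi(y,z)$ be $C^1$, with $\Xi_y=0$ on the graph of $\Theta(x,\cdot)|_L$. If $\Xi$ vanishes on the part of this graph over $S_x$, then so does $\Xi_z$. In particular, $\Delta_i=0$ on $L\cap S_x$ implies $\tilde V_i=0$.
\end{lemma}

\begin{proof}
The function $\Xi$ is constant along the graph over each gap of $S_x$, so it vanishes on the whole graph. Near a point with $\Xi_z\ne0$, the implicit function theorem shows that $\Theta(x,\cdot)$ has zero derivative. Such a point does not lie over $S_x$.

Taking $\Xi=\tilde u_1-z\tilde v_1$, we get $\tilde V_1=0$ on $L\cap S_x$. Then $\tilde V_1'=0$ there, so $c\lambda_1=0$ and $\tilde V_1=0$ everywhere. The case $i=2$ is symmetric.
\end{proof}

\begin{lemma}\label{C1}
The function $\theta$ is a $C^1$ diffeomorphism on some open interval.
\end{lemma}

\begin{proof}
Take a tangent variation obtained with $x''=x$. By Lemma~\ref{graph}, after possibly interchanging the indices, there is a compact interval $L$ on which $\Theta(x,\cdot)$ is nonconstant and $\Delta_1\neq0$, say $\Delta_1>0$. For $y\in L$, the number $\rho(y):=\Delta_2(y)/\Delta_1(y)$ is a limit of right difference quotients of $\theta$ at $\Theta(x,y)$. By Dini's monotonicity theorem, for each compact interval $L'\subseteq L$, all difference quotients of $\theta$ on $\Theta(x,L')$ belong to $\rho(L')$.

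Let $z$ be interior to $\Theta(x,L)$. By compactness, there are points $y^\pm$ with $\Theta(x,y^\pm)=z$ such that the image of every neighborhood of $y^+$ (of $y^-$) contains a right (left) neighborhood of $z$. Thus $\theta'_\pm(z)$ exist and equal $\rho(y^\pm)$. But $\rho(y^-)$ is also a limit of right difference quotients, so the two values agree. Hence $\theta'(z)=\rho(y)$ whenever $\Theta(x,y)=z$, and compactness shows that $\theta'$ is continuous. As $\theta$ is injective, $\theta'\ne0$ on a subinterval.
\end{proof}

Let $O$ be an open set on which $\theta$ is $C^k$, $k\ge1$. A variation is \emph{admissible} if
\begin{equation}\label{adm}
 \Delta_2(y)=\theta'(\Theta(x,y))\,\Delta_1(y)\qquad\text{whenever }\Theta(x,y)\in O.
\end{equation}
Tangent variations are admissible. We call $x$ \emph{regular} if the admissible variations form a one-dimensional space.

\begin{lemma}\label{field}
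If $x$ is regular, then, for a suitable $L$, the curve $\Gamma$ is near $x$ an integral curve of a $C^{k-1}$ line field. In particular, it is a $C^k$ curve with nonzero velocity in a parameter $\xi$ which is a continuous strictly increasing function of $x$.
\end{lemma}

\begin{proof}
Choose $3+\iota$ points $y_j$ at which the conditions \eqref{adm} are independent, and let $L$ contain them. For $(\iota x',W)$ near $\Gamma(x)$, impose the same conditions, with $W$ in place of $V$, on the pairs $(\iota c,\tilde V)$ satisfying $\tilde V'=cK(x',\cdot)W$. This defines a $C^{k-1}$ line field which contains all limits of normalized secants of $\Gamma$. A continuous linear functional $\xi$ that does not vanish on the line at $\Gamma(x)$ is therefore locally injective along $\Gamma$. With $\xi$ as parameter, $d\Gamma/d\xi$ exists and is the vector of the field on which $\xi=1$.
\end{proof}

\begin{lemma}\label{irr}
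Suppose that $\theta$ is a $C^1$ diffeomorphism on an open interval $O'$ containing all values $\Theta(x,y)$, $y<x$, and that $O$ is dense in $O'$. Let $x$ be nonregular. Then there is a nonzero constant admissible variation $(C_1,C_2)$. Given any such variation, we can change the two bases so that $C_1=C_2=(1,0)$. Every admissible variation independent of it then satisfies
\begin{equation}\label{two}
 v_1=\theta'(\Theta)v_2,\qquad \tilde v_1=\theta'(\Theta)\tilde v_2\qquad\text{on }S_x\cap\{v_1v_2\ne0\},
\end{equation}
and $\tilde v_2\ne0$ on a dense subset of this set. Moreover, in the original bases:
\begin{enumerate}[(a)]
\item If $\lambda_1=\lambda_2$, then $\theta$ is a M\"obius function on a subinterval of $O'$.
\item If $\lambda_1=\lambda_2$ and $\theta$ is a M\"obius function on $O=O'$, then $\alpha=\beta$ and $F_1\sim F_2$ on a left neighborhood of $x$.
\item If $\alpha<\beta$ and $\theta'$ has a finite nonzero limit at $\gamma_1(x)$, then $|\gamma_1(x)-\gamma_1(y)|\asymp(x-y)^{\beta-\alpha}$ as $y\uparrow x$.
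\end{enumerate}
\end{lemma}

\begin{proof}
Constant variations have codimension $\iota\le1$, so $(C_1,C_2)$ exists. By continuity, \eqref{adm} holds on $S_x$, and Lemma~\ref{graph} gives $C_1,C_2\ne0$. A change of bases transforms the ratios $u_i/v_i$ by M\"obius maps. It preserves \eqref{adm} away from the at most two values of $M$ at which the new $v_1v_2$ vanishes.

Condition \eqref{adm} for $(C_1,C_2)$ is the first identity in \eqref{two}. For $\tilde V$ it then reads $\tilde u_1-\Theta\tilde v_1=\tilde u_2-\theta(\Theta)\tilde v_2$, and Lemma~\ref{graph} gives the second identity. If $\tilde v_2$ vanished on a nonempty relatively open subset, then so would $\tilde v_1$. This would force $cK=0$ and $\tilde u_1=\tilde u_2$, contrary to independence.

(a) Choose an open interval $L$ meeting $S_x$ on which $v_1v_2\tilde v_2\ne0$. By \eqref{two}, the $C^1$ function $\tilde v_1/\tilde v_2$ has zero derivative on $L\cap S_x$. Its values there form the interval $\theta'(\Theta(x,L))$, which is a single point by Sard's lemma.

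(b) By the proof of (a), $\theta$ is affine in the new bases. Since $O=O'$, the first identity in \eqref{two} holds for all $y$ close to $x$. For these $y$ we get $V_2=AV_1$ with an invertible constant matrix $A$. Comparing the orders in $x-y$ gives $\alpha=\beta$, and Lemma~\ref{epd}(b) applies.

(c) In the original bases we have, on $S_x$,
\[
 \det\big(C_2,(\theta(\Theta),1)\big)=\frac{v_2}{v_1}\,\theta'(\Theta)\det\big(C_1,(\Theta,1)\big),\qquad \frac{v_2}{v_1}\asymp(x-y)^{\beta-\alpha}.
\]
Each determinant has order $1$ or order $d(y):=|\gamma_1(x)-\Theta(x,y)|$. Hence $d(y)\asymp(x-y)^{\beta-\alpha}$ on $S_x$. This extends to the gaps of $S_x$, on which $d$ is constant. Finally, monotonicity gives $d(x-\delta)\le|\gamma_1(x)-\gamma_1(x-\delta)|\le C\,d(x-2\delta)$ for small $\delta$.
\end{proof}

\begin{proposition}\label{reg}
Assume that $\lambda_1=\lambda_2$ or $\beta-\alpha\ne1$. If $\alpha=\beta$, assume that $F_1\sim F_2$ holds on no subinterval. Then, for every $k$, the pairs $F_1,F_2$ are $C^k$ on some subinterval. In the classical case this holds after a change of variable which preserves \eqref{EQ} and the types \eqref{type}.
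\end{proposition}

\begin{proof}
Shrink $I$ so that $\theta$ is a $C^1$ diffeomorphism and is either a M\"obius function or not such a function on any subinterval. In the first case we always take $O=\gamma_1(I)$. In the second, $O$ may be any dense open set on which $\theta$ is $C^k$.

Regular points are dense. If $\lambda_1=\lambda_2$, this follows from Lemma~\ref{irr}(a) and (b). Otherwise, on an interval of nonregular points, (c) would make $\gamma_1$ nowhere differentiable or make its left derivative identically zero. Both are impossible for a continuous strictly monotone function. By reflecting $I$, we obtain the same conclusion with $x$ and $y$ interchanged.

We show by induction that, for each $k$, the function $\theta$ is $C^k$ on a dense open set. Assume this for $k$. By Lemma~\ref{field} and the integrated equation, there are dense open sets of points $x$ and $y$ with local parameters $\xi$ and $\eta$ in which $V$ is $C^k$. The equation also shows that $V_\xi$ is $C^k$ in $\eta$. In any subinterval of $I$, Lemma~\ref{graph} and \eqref{adm} provide such points $x>y$ with $\Theta_\eta\ne0$. A neighborhood of $y$ then lies in $S_x$. By the same lemma, we can move $y$ slightly so that also $\Theta_\xi\ne0$. Now $\theta'(\Theta)=(u_2/v_2)_\xi/\Theta_\xi$ is $C^k$ in $\eta$, so $\theta$ is $C^{k+1}$ near $\Theta(x,y)$. This completes the induction.

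Thus $\Gamma$ is as smooth as we wish in a parameter $\xi$ on some interval. In the nonclassical case, $dx/d\xi>0$ on a subinterval, and Lemma~\ref{epd}(c) applies. In the classical case, take $\xi$ as the new variable and $(dx/d\xi)^{\alpha_i}F_i(x(\xi))$ as the new generators. If $\beta=1$, the smoothness of $\int g_2$ in $\xi$ shows that $x(\xi)$ is a $C^1$ diffeomorphism on a subinterval, so these generators are defined. They are smooth and give the same functions $V_i$.
\end{proof}

\section{\bf Differential equations for equal means}

In this section and the next, $F_1,F_2$ are $C^k$ with $k$ large, and $\gamma_1',\gamma_2'$ do not vanish. We work near a diagonal point. Since $M_x=M_y=\frac12$ on the diagonal, the equation $M_x\,dx=M_y\,dy$ has a first integral $n$ with $n(y,x)=-n(x,y)$ and $n_x>0$. Let $z=\varphi(M)$, where $\varphi$ is chosen so that $z_x=n_x$ on the diagonal. Define $R$ and $E$ by
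\[
 \sqrt R=\frac{n_x}{z_x}=-\frac{n_y}{z_y},\qquad E=\frac1{z_xz_y(x-y)^2}.
\]
In the coordinates $(z,n)$, these functions are even in $n$, and $R(z,0)=1$. A dot will denote $\partial_z$.

\begin{lemma}\label{sys}
There are functions $Y_i(z)$, $Q_i(z)$ and $b_i(n)$, with $b_i/n^{\alpha_i}$ smooth, even and positive, such that
\begin{gather}
 V_i=R^{1/4}b_iY_i,\qquad \ddot Y_i=Q_iY_i,\qquad F_i=(\varphi')^{\alpha_i}\,Y_i\circ\varphi,\label{prod}\\
 \lambda_iE=-Q_i+\frac{(Rb_i')_n}{b_i}+\frac{R_{nn}}4-\frac{R_n^2}{16R}-\frac{\ddot R}{4R}+\frac{5\dot R^2}{16R^2}.\label{Ai}
\end{gather}
With $\Box u:=\sqrt R\,\big((\sqrt R\,u_n)_n-(\dot u/\sqrt R)_z\big)$, we also have
\begin{gather}
 \Box\log E+\frac{\ddot R}R-\frac{3\dot R^2}{2R^2}=2E,\label{gauss}\\
 E=n^{-2}+\tfrac23\{\varphi^{-1},z\}+\tfrac16R_{nn}(z,0)+O(n^2).\label{schw}
\end{gather}
\end{lemma}

\begin{proof}
We have $E(dz^2-dn^2/R)=4\,dx\,dy/(x-y)^2$. This metric has constant curvature, and \eqref{gauss} is Gauss' formula for it. Equation \eqref{EPD} becomes $\Box V_i=\lambda_iEV_i$. Since $u_i/v_i$ depends only on $z$, combining the two components gives $\big(v_i^2(u_i/v_i)_z/\sqrt R\big)_z=0$. This yields the product form in \eqref{prod}. Letting $n\to0$ and adjusting a constant factor gives the formula for $F_i$. Substitution into $\Box V_i=\lambda_iEV_i$ gives \eqref{Ai}.

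With $X=\varphi^{-1}$, the relation $x_n=x_z/\sqrt R$ gives
\[
 x=X+\dot Xn+\tfrac12\ddot Xn^2+\tfrac16\big(\dddot X-\tfrac12R_{nn}(z,0)\dot X\big)n^3+\cdots.
\]
Now \eqref{schw} follows from $y(z,n)=x(z,-n)$ and $E=4x_zy_z/(x-y)^2$.
\end{proof}

\begin{lemma}\label{flat}
If $\dot R=0$, then locally each $F_i$ is of type $(\alpha_i,\varphi)$.
\end{lemma}

\begin{proof}
Replacing $n$ by $\int dn/\sqrt R$, we may assume that $R=1$. Then $z+n=\varphi(x)$ and $z-n=\varphi(y)$, and \eqref{Ai} reads $\lambda_iE=b_i''/b_i-Q_i$. If $\lambda_i=0$, then $Q_i$ is constant. Otherwise Lemma~\ref{sep} shows that $\varphi$ is elliptic and that $Q_i-\lambda_i\mathcal V$ is constant.
\end{proof}

\begin{lemma}\label{same}
If $\alpha=\beta$ and $F_1,F_2$ are not locally equivalent, then $\dot R=0$. The same conclusion holds if $\alpha<\beta$, $\alpha+\beta=1$ and $\alpha\ne\frac16$.
\end{lemma}

\begin{proof}
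In both cases $\lambda_1=\lambda_2=:\lambda$. Put $Q=Q_2-Q_1$, $W=b_1b_2'-b_1'b_2$ and $N=\int_0^nb_1b_2$. Subtracting the equations \eqref{Ai} gives $(RW)_n=Qb_1b_2$. Hence
\[
 R(z,n)W(n)=W(0+)+Q(z)N(n).
\]
If $\alpha=\beta$, then $W(0+)=0$, and $Q\not\equiv0$ by \eqref{prod}. Thus $R$ is the product of a function of $z$ and a function of $n$. Since $R(z,0)=1$, we get $\dot R=0$.

In the second case $W(0+)\ne0$. Then $R=\sigma N/W$, where $\sigma=Q(z)+m(n)$ and $m=W(0+)/N$ is nonconstant. Suppose that $\dot Q\ne0$ on an interval. A polynomial identity between finitely many functions of $z$, including $Q$ and $1/\dot Q$, and finitely many functions of $n$, including $m$, remains valid on the product of the complex Zariski closures of their ranges. On these closures $Q$ and $m$ omit only finitely many values. We may therefore substitute $\sigma=0$ into such an identity while keeping $\dot Q\ne0$.

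By \eqref{Ai}, $\lambda\sigma^2E$ is a polynomial in such functions, and its value at $\sigma=0$ is $\frac5{16}\dot Q^2$. Thus $\lambda\ne0$. The terms of order $\sigma^{-2}$ in \eqref{gauss} give $-\frac92=\frac5{8\lambda}$. This means $\alpha=\frac16$, which was excluded.
\end{proof}

\section{\bf The equations for two different measures}

Here $\lambda_1\ne\lambda_2$, that is, $\alpha<\beta$ and $\alpha+\beta\ne1$. Put
\[
 s:=\frac{\alpha+\beta-1}2,\qquad \nu:=\frac{\alpha\beta}s,\qquad \kappa_k:=2s(2k+1+2\nu),\qquad
 \varepsilon:=2\nu-2-2s=\frac{1-(\beta-\alpha)^2}{2s}.
\]
Replace $n$ by a constant multiple of $(b_2/b_1)^{1/(\beta-\alpha)}$ and set $t=-n^2$. Then $b_i$ is a multiple of $n^{\alpha_i}e^{\chi(t)}$, where $\chi(0)=0$ and $\chi$ does not depend on $i$. Write $E=R/n^2-D$. Equations \eqref{Ai} and \eqref{gauss} become
\begin{gather}
 \lambda_iD=Q_i+2\alpha_i(R_t+2\chi_tR)+\mathcal S\qquad(i=1,2),\label{S1}\\
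 R(4t\Omega_{tt}+2\Omega_t)+2R_t(t\Omega_t-1)+\ddot\omega-\frac{\dot R}{2R}\dot\omega-2D=0,\label{S2}
\end{gather}
where $\Omega=\log(R+tD)$, $\omega=\Omega-\log R$ and
\[
 \mathcal S=tR_{tt}+\frac{R_t}2-\frac{tR_t^2}{4R}+\frac{\ddot R}{4R}-\frac{5\dot R^2}{16R^2}
 +4t(R\chi_t)_t+2R\chi_t(1+2t\chi_t).
\]
A \emph{formal solution} of this system consists of series
\[
 R=1+\sum_{k\ge1}R_kt^k,\qquad D=\sum_{k\ge0}D_kt^k,\qquad \chi=\sum_{k\ge1}\chi_kt^k,
\]
where $\chi_k\in\CC$, and $R_k,D_k,Q_i$ lie in a field with derivation $\partial=\partial_z$. We abbreviate $r=R_1$ and $w=D_0$. The system is homogeneous if $\partial,R_k,\chi_k,D_k$ have weights $1,2k,2k,2k+2$. One solution is $R=1$, $D=z^{-2}$, $\chi=0$.

Equations \eqref{S1} say that $R_t+2\chi_tR-sD$ and $\mathcal S+\alpha\beta D$ do not depend on $t$. Let $\equiv$ denote equality modulo monomials that contain some $\chi_l$ or at least two factors. Then
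\begin{equation}\label{rec}
 (k+1)R_{k+1}\equiv sD_k,\qquad \kappa_kD_k\equiv-\ddot R_k\qquad(k\ge1).
\end{equation}
Put $G=2r^2-10D_1-8R_2$ and $H=\ddot D_1+28D_2+24R_3-4rD_1$. The coefficients of $t$ and $t^2$ in \eqref{S2} give
\begin{equation}\label{G}
 \ddot w=6w^2+8rw+G,\qquad
 \dot w^2+\tfrac52\dot r\dot w=4w^3+8rw^2+(2G-\ddot r)w+H.
\end{equation}
Differentiating the second equation and using the first, we obtain
\begin{equation}\label{ric}
 \tfrac72\ddot r\dot w+7\dot rw^2+(20r\dot r-2\dot G+\dddot r)w+\tfrac52\dot rG-\dot H=0.
\end{equation}

\begin{lemma}\label{fin}
Let $\varepsilon\ne0$. Every derivative of every $R_k$ and $D_k$ is given by a weighted homogeneous polynomial in $r,\dot r,w,\dot w,D_1,\dot D_1$ and the $\chi_l$, independent of the solution. For $\partial^iR_k$, the part of this polynomial involving only $w$ and $\dot w$ is divisible by $\dot w^2-4w^3$.
\end{lemma}

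\begin{proof}
The coefficient of $t^k$ in \eqref{S2} gives $2k(2k+3+2s)D_k+\ddot D_{k-1}\equiv0$. Together with \eqref{rec}, this yields $\varepsilon D_k\equiv0$ for $k\ge2$. Consequently $\ddot D_1\equiv0$ and $R_k\equiv0$ for $k\ge3$, while $R_2,\ddot r,\ddot w$ are congruent to multiples of $D_1$. Induction on the weight proves the first assertion. The second follows by inserting the solution $R=1$, $D=z^{-2}$.
\end{proof}

We call a formal solution with $\chi=0$ \emph{self-similar} if either $R$ and $D-w$ do not depend on $z$, or $R$ and $z^2D$ are power series in $t/z^2$.

\begin{lemma}\label{self}
If $\beta\ne3\alpha+1$ and $4\alpha\beta\ne1$, then every self-similar solution has $R=1$.
\end{lemma}

\begin{proof}
Put $u=t/R$. In the first case let $\Lambda=1$ and $Z=1+u(D-w)$. In the second case evaluate at $z=1$, and let $\Lambda=1+u$ and $Z=\Lambda(1+uD)$. Put $\eta=\Lambda(1-uR_t)$. We regard $\eta$ and $Z$ as series in $u$, and we have to prove that $\eta=\Lambda$.

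In both cases $4\mathcal S=(4t\partial_t+2)(\Lambda R_t)-u\Lambda R_t^2$ and $\Lambda t\partial_t=\eta u\partial_u$. With $a_i=2\alpha_i+1$ and some constants $c_i$, equations \eqref{S1} therefore become
\begin{equation}\label{Ei}
 -4u\eta\eta_u+3\eta^2-4a_i\eta+\Lambda(a_i^2+c_iu)=(a_i-1)(a_i-3)Z.
\end{equation}
Their difference gives, for a constant $c$,
\begin{equation}\label{lin}
 \eta+sZ=\Lambda(1+s+cu).
\end{equation}
Let $S=Z/u$ and $\mathsf d=2\sqrt u\,\eta\,\partial_u$. Equation \eqref{S2} reads $(\mathsf d^2+\partial^2)\log(S+w)=2(S+w)$ in the first case and $\mathsf d^2\log S=2S$ in the second. One integration shows that $(\mathsf dS)^2/4$ is a monic cubic polynomial in $S$. That is,
\begin{equation}\label{cub}
 \eta^2(Z-uZ_u)^2=Z^3+e_1uZ^2+e_2u^2Z+e_3u^3
\end{equation}
with constants $e_i$, where $e_2=e_3=0$ in the second case.

By \eqref{Ei} and \eqref{lin}, $\eta(Z-uZ_u)$ is a quadratic polynomial in $Z$ over $\CC[u]$ with leading coefficient $-s/4$. Hence \eqref{cub} shows that $Z$ is integral over $\CC[u]$. All its conjugates are bounded Puiseux series at $u=0$ which satisfy the same equations. Their constant terms obey
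\[
 3\eta_0^2-4a_i\eta_0+a_i^2=(a_i-1)(a_i-3)Z_0\quad(i=1,2),\qquad \eta_0^2Z_0^2=Z_0^3.
\]
If $Z_0=0$, then $a_2=3a_1$, which is excluded. So $Z_0=\eta_0^2$, and $(\eta_0-1)((4-a_i)\eta_0-a_i)=0$ for both $i$. This forces $\eta_0=Z_0=1$. Suppose that two conjugates first differ at order $u^j$, where $j>0$. Then \eqref{lin} and \eqref{cub} give $-2s+2(1-j)=3$, so $j=-(\alpha+\beta)/2<0$. Hence $Z$ has only one conjugate, and $Z$ and $\eta$ are polynomials.

Let $d=\deg\eta$. The first two terms of \eqref{Ei} together have degree $2d$, since $3-4d\ne0$. By \eqref{lin}, they can be cancelled only if $d=0$ in the first case, and only if $d\le1$ in the second. This settles the first case.

In the second case $\deg Z\le2$. By \eqref{cub}, $Z+e_1u$ is a square, say $(1+bu)^2$. Then $Z-uZ_u=1-b^2u^2$, and \eqref{cub} gives $Z=\eta(1-bu)$. Comparing the coefficients of $u^2$, we find that $Z=\eta$ or $Z=\eta^2$. By \eqref{lin}, either $\eta(-1)=0$, which means $\eta=\Lambda$, or $Z=\eta^2$ and $\eta(-1)=-1/s$. In the latter event, \eqref{Ei} at $u=-1$ gives $(a_i-2)^2=4s(a_i-1)$ for both $i$. Then $(a_1-1)(a_2-1)=1$, that is, $4\alpha\beta=1$.
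\end{proof}

The next lemma is a weighted form of a known consequence of Bott's vanishing theorem \cite{Bott}; compare \cite{Soa}. We include the proof.

\begin{lemma}\label{bott}
Let $B=\CC\oplus B_1\oplus B_2\oplus\cdots$ be a finitely generated graded algebra of positive dimension, with a derivation $\partial$ of degree one. Then there are $\tau\in\CC$ and a homomorphism $e:B\to\CC$, not zero on $\bigoplus_{k>0}B_k$, such that $e(\partial b)=\tau k\,e(b)$ for all $k$ and $b\in B_k$.
\end{lemma}

\begin{proof}
The derivation and the grading define vector fields $\mathsf v$ and $\mathsf e$ on $\operatorname{Spec}B$. We need a point other than the vertex at which they are dependent. Irreducible components and singular loci are invariant under vector fields \cite{Sei}. Hence a minimal irreducible subvariety $X$ of positive dimension which is invariant under both fields is smooth outside the vertex. Let $d$ be the dimension of the compact orbifold $X'=(X\setminus\{0\})/\CC^*$.

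Suppose that the two fields are independent throughout $X\setminus\{0\}$. Then $d\ge1$. A partition of unity on $X'$ gives a smooth $\CC^*$-invariant $(1,0)$-form $\psi$ on $X\setminus\{0\}$ with $\psi(\mathsf e)=1$ and $\psi(\mathsf v)=0$. The form $\bar\partial\psi$ descends to $X'$ and is annihilated by $\mathsf v$, so $(\bar\partial\psi)^d=0$.

Choose elements $b_i$ of a common degree $N$ whose only common zero is the vertex. Let $\psi_0$ be the $(1,0)$-part of the differential of $N^{-1}\log\sum|b_i|^2$. Then $\psi-\psi_0$ descends to $X'$, and Stokes' theorem gives $\int_{X'}(\bar\partial\psi_0)^d=0$. This is impossible, because $\bar\partial\psi_0$ is a nonzero multiple of the pullback of the Fubini--Study form under a finite map.
\end{proof}

Now take a formal solution with analytic coefficients. Adjoin a transcendental constant $h$, and multiply each of $\partial,R_k,D_k,\chi_k$ by $h$ raised to its weight. This gives another solution, which we denote by the same letters. Call $h$ and the elements $\partial^iR_k$ \emph{basic}, and let $B$ be the algebra that they generate, graded by the powers of $h$. It is stable under $\partial$ and contains $D_k$ for $k\ge1$.

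We leave $w$ out of $B$ because it may have poles where $R$ is regular. To treat these poles we use $\zeta=w^{-1/2}$, of weight $-1$. By \eqref{G},
\begin{equation}\label{zeta}
\begin{aligned}
 4(\dot\zeta^2-1)&=8r\zeta^2+5\dot r\dot\zeta\zeta^3+(2G-\ddot r)\zeta^4+H\zeta^6,\\
 2\zeta\ddot\zeta&=6(\dot\zeta^2-1)-8r\zeta^2-G\zeta^4.
\end{aligned}
\end{equation}
Thus both $B[w,\dot w]$ and $B[\zeta,\dot\zeta]$ are stable under $\partial$. Every monomial of $\ddot\zeta$ contains a basic factor.

\begin{lemma}\label{fg}
If $\varepsilon\ne0$ and $\nu\ne2$, then $B$ is finitely generated.
\end{lemma}

\begin{proof}
By Lemma~\ref{fin}, $B$ and $w$ lie in a finitely generated field. By the finiteness of integral closure, it suffices to show that $B$ is integral over the algebra generated by the basic elements of weight less than some $W_0$. We take $W_0>7$ large, depending only on $\alpha$ and $\beta$.

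Suppose that this fails. Then there are a discrete nonarchimedean absolute value, trivial on $\CC$, and an integer $W\ge W_0$ with the following property: $|g|\le1$ for all basic elements of weight less than $W$, but not for all those of weight $W$. By \eqref{G} and Lemma~\ref{fin}, we have $|w|>1$. Extend the absolute value to $\zeta$. By \eqref{zeta}, the sign of $\zeta$ can be chosen so that $|\dot\zeta-1|<1$. Lemma~\ref{fin} then gives $|g\zeta^{\operatorname{wt}g}|<1$ for all basic $g$. Hence the maximum
\[
 \mathsf m:=\max\big\{|g\zeta^{\operatorname{wt}g-W}|:\ g\text{ basic},\ \operatorname{wt}g\ge W\big\}>1
\]
is attained.

\emph{Step 1: linearization.} Consider a monomial of weight $W$ in $\zeta$, $\dot\zeta$ and basic elements, with at least two basic factors. Its absolute value is less than $\mathsf m$. Indeed, it is at most $1$ if all basic factors have weight less than $W$. Otherwise one factor, with the appropriate power of $\zeta$, contributes at most $\mathsf m$, and the others contribute less than $1$.

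Define the \emph{linear part} of a polynomial identity by deleting the monomials with at least two basic factors and putting $\dot\zeta=1$. Differentiation acts on linear parts as if $\dot\zeta=1$. In the identities below, every monomial has a basic factor. In weight $W$, their linear parts therefore have absolute value less than $\mathsf m$.

Fix $k_0\ge1$ such that $\kappa_k\ne0$ for $k\ge k_0$, and put $\sigma=\partial^{W-2k_0}R_{k_0}$. By \eqref{rec}, $\mathsf m=\max_i|\zeta^i\partial^i\sigma|$. Let $\vartheta=\zeta\partial$, acting on linear parts. The set $\mathfrak a$ of polynomials $\mathsf p(j)$ such that
\[
 |\vartheta^i\mathsf p(\vartheta+W)\sigma|<\mathsf m\qquad\text{for all }i\ge0
\]
is thus a proper ideal of $\CC[j]$. We shall find elements of $\mathfrak a$ without a common root.

\emph{Step 2: elements of $\mathfrak a$.} Multiply \eqref{S2} by $\zeta^6(R+tD)^2$ and take the coefficient of $t^{k+2}$, where $k\ge k_0$. This gives a polynomial identity of weight $m:=2k$, with linear part
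\begin{align*}
 &\vartheta(2-\vartheta)R_k+\zeta^2\big[\vartheta(6-\vartheta)R_{k+1}+\vartheta(\vartheta+3)D_k\big]\\
 &\quad+\zeta^4\big[(m-2)(m+4)R_{k+2}+\big((m-2)(m+5)+\vartheta(\vartheta-1)\big)D_{k+1}\big]\\
 &\quad+\zeta^6(m+4)\big[(m+6)R_{k+3}+(m+7)D_{k+2}\big].
\end{align*}
By \eqref{rec}, this reduces to $-\kappa_k^{-1}\mathsf p_k(\vartheta)R_k$. Here $\mathsf p_k(\xi)=\xi(\xi-1)(\xi-2)\Phi$, and
\begin{align*}
 \Phi={}&\frac{2s(m+2\nu+1)}{\xi-1}+\xi+1-\frac{2s(\xi-8)}{m+2}\\
 &-\frac{\xi-3}{(m+2)(m+2\nu+3)}\Big[(m-2)(m+5+2s)+\frac{\varepsilon(\xi-4)(\xi-5)}{m+2\nu+5}\Big].
\end{align*}
Apply $\zeta^i\partial^{W-2k+i}$ to the identity. Since $\partial\vartheta=(\vartheta+1)\partial$, and since $\partial^{W-2k}R_k$ is congruent to a nonzero multiple of $\sigma$, we get $\mathsf p_k(j-2k)\in\mathfrak a$ for $k_0\le k\le W/2$.

\emph{Step 3: common roots.} For large $W_0$, a common root $j$ of these polynomials is a root for every $k\ge k_0$. Then $\Phi$, with $\xi=j-m$, vanishes identically as a rational function of $m$. At infinity,
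\[
 \Phi=-4(\nu-2)(j+\nu-2)\,m^{-1}+O(m^{-2}),
\]
so $j=2-\nu$. The pole of the first term at $\xi=1$ must be removable or coincide with another pole. This leaves $\nu\in\{-2,3,-4,-6\}$. In the last three cases, evaluation at $\xi=3$ gives $s=2$, $\frac{15}4$ and $\frac78$, respectively. The first contradicts $\varepsilon\ne0$, and the others contradict $\nu s=\alpha\beta\ge0$.

It remains to exclude $\nu=-2$, $j=4$. Here we may take $k_0=1$, and \eqref{rec} gives $G\equiv-(2+5/s)\ddot r$ and $H\equiv-(1+3/s)\partial^4r$. Multiply \eqref{ric} by $\zeta^4$ and differentiate. By \eqref{zeta}, the result is divisible by $\zeta$. The quotient is an identity of weight $5$, with linear part
\[
 \Big[-7+(\vartheta+2)\Big(5+\frac{10}s+\Big(1+\frac3s\Big)\vartheta(\vartheta-1)\Big)\Big]\partial^3r.
\]
As in Step 2, the bracket with $j-5$ in place of $\vartheta$ belongs to $\mathfrak a$. Its value at $j=4$ is $16/s\ne0$. Thus $\mathfrak a=\CC[j]$ in every case, a contradiction.
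\end{proof}

\begin{proposition}\label{diff}
If $\lambda_1\ne\lambda_2$ and $(\alpha,\beta)\notin\E\cup\U$, then $\dot R=0$.
\end{proposition}

\begin{proof}
The hypotheses of Lemmas \ref{fin}, \ref{self} and \ref{fg} hold; note that $\nu=2$ would mean $(\alpha-1)(\beta-1)=0$. The proof of Lemma~\ref{fin}, using only the coefficients of $t$ and $t^2$, gives a polynomial system of ordinary differential equations for $r,w,D_1$. So these functions are analytic. By \eqref{schw}, \eqref{S1} and \eqref{prod}, so are $\varphi$, $Q_i$ and $F_i$. We may thus take all the data to be analytic, and it suffices to show that each $R_k$ is constant.

Suppose not. Then $\dim B\ge2$, and Lemma~\ref{bott} applies to $B/hB$. We obtain $e$ and $\tau$ with $e(h)=0$ and $e(R_k)\ne0$ for some $k$. Extend $e$ to a complex place of the field, with $\sqrt w$ adjoined. By \eqref{G} and \eqref{zeta}, either the place is finite on $B[w,\dot w]$, or it is finite on $B[\zeta,\dot\zeta]$ with $e(\zeta)=0$ and $e(\dot\zeta)=\pm1$. On the ring in question, the map
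\[
 b\mapsto\sum_{i\ge0}e(\partial^ib)\,z^i/i!
\]
is a homomorphism commuting with differentiation. In the second case the image of $\zeta$ is nonzero. In both cases we get a formal solution over $\CC((z))$ with $\chi=0$ and $R\ne1$, in which
\[
 R_k=e(R_k)(1-\tau z)^{-2k},\qquad D_k=e(D_k)(1-\tau z)^{-2k-2}\qquad(k\ge1).
\]
If $\tau=0$, this contradicts Lemma~\ref{self}.

If $\tau\ne0$, put $z_*=z-1/\tau$. Then $(z_*^2w,z_*^3\dot w)$ lies on the irreducible cubic given by \eqref{G} and satisfies the equation of degree at most two given by \eqref{ric}. Both equations have constant coefficients. If the latter is nontrivial, then $z_*^2w$ is constant, again contradicting Lemma~\ref{self}. If it is trivial, then $r=G=H=0$. Since $G=-(10+4s)D_1$, we get $D_1=0$ and $\dot w^2=4w^3$. Lemma~\ref{fin} now gives $R=1$, a contradiction.
\end{proof}

\section{\bf Necessary and sufficient conditions for equality}

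It remains to pass from a subinterval to the whole of $I$.

\begin{lemma}\label{glob}
Let $F_1,F_2\in\C_0(I)$ satisfy \eqref{EQ} on a neighborhood of the diagonal of $I^2$.
\begin{enumerate}[(a)]
\item If $\alpha=\beta$ and $F_1\sim F_2$ on a subinterval, then $F_1\sim F_2$ on $I$.
\item Under the assumptions of Proposition~\ref{reg}, if the $F_i$ are of types $(\alpha_i,\varphi)$ on a subinterval, then $\varphi$ can be extended so that this holds on $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J$ be a maximal open interval with the property in question. In (b), such an interval exists because the mean determines $\varphi$ up to an affine map. By symmetry, it suffices to rule out that the right endpoint $x_0$ of $J$ belongs to $I$. We work in a small interval around $x_0$ on whose square the means agree.

(a) Let $F_2=AF_1$ on $J$ and put $T=V_2-AV_1$. Choose $y_1<y_2<x_0$ with $M(x_0,y_1)\ne M(x_0,y_2)$. For $x$ near $x_0$ we have $M(x,y_j)\in J$, so $T(x,y_j)$ is parallel to $AV_1(x,y_j)$. These two directions are independent. Let $\|T\|$ be the maximum of $|T|$ on $[x_0,x_0+\delta]\times[y_1,y_2]$. Since $T(x_0,\cdot)=0$, the integrated equation gives $T(x,y)-T(x,y_1)=O(\delta\|T\|)$. By the independence of the two directions, also $T(x,y_1)=O(\delta\|T\|)$. So $T=0$ for small $\delta$, and Lemma~\ref{epd}(b) contradicts the maximality of $J$.

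(b) Since $M(x_0,y)<x_0$, the limit $\xi_0=\varphi(x_0-)$ is finite. By Lemma~\ref{suff}, with $\xi=\varphi(x)$ and $\eta=\varphi(y)$,
\begin{equation}\label{model}
 V_i=b_i\Big(\frac{\xi-\eta}2\Big)\,Y_i\Big(\frac{\xi+\eta}2\Big)\qquad(y<x\le x_0).
\end{equation}
For $\eta<\xi_0$, the right-hand side is analytic in $\xi$ across $\xi_0$. In the nonclassical case, so is $X=\varphi^{-1}$, since $X''=P'(X)/2$. Also, $\theta$ is an analytic diffeomorphism on $O=\gamma_1(J)$.

We claim that $x_0$ is regular. If $\lambda_1=\lambda_2$, this follows from Lemma~\ref{irr}(a) and (b). If $\lambda_1\ne\lambda_2$ and $P(x_0)>0$, then the $F_i|_J$ extend analytically to $x_0$ with nonzero Wronskians, and Lemma~\ref{irr}(c) proves the claim.

Now let $\lambda_1\ne\lambda_2$ and $P(x_0)=0$. This zero is simple, since $\xi_0$ is finite. As $X'(\xi_0)=0$, the vectors $C_i=\partial_\xi V_i|_{\xi_0}\ne0$ form a constant admissible variation. Here $\alpha_i<1$, because otherwise $V_i$ would be $C^1$ in $x$ and $C_i$ would vanish. By \eqref{model}, $\det(C_i,V_i)$ is a nonzero multiple of $b_i^2$. So, in the bases of Lemma~\ref{irr}, $v_i/\delta^{\alpha_i}$ has a finite nonzero limit as $\delta=x_0-y\to0$. Integrating $\tilde V'=cKV$, we find that $\delta\tilde v_i/v_i\to c\alpha_i$ for every variation. If $x_0$ were nonregular, \eqref{two} would give $c=0$. Then $v_1/v_2=\tilde v_1/\tilde v_2$ would be constant, contrary to $\alpha\ne\beta$. The claim is proved.

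Both $\Gamma$ and the analytic curve given by \eqref{model} and $\iota X$ are integral curves of the smooth line field of Lemma~\ref{field}. Hence they coincide near $\Gamma(x_0)$. Thus $\varphi$ has a continuous strictly increasing extension beyond $x_0$ for which \eqref{model} holds with $y\in L$.

In the nonclassical case we also have $X(\varphi(x))=x$. This forces $X'(\xi_0)\ne0$, for otherwise $X$ would be even about $\xi_0$. So the extension is elliptic. In the classical case with $\beta=1$, the identity $\int_y^xF_2=\int_\eta^{\varphi(x)}Y_2$ shows that the extension is $C^1$ with positive derivative. In every case, $F_i|_J$ extends beyond $x_0$ as a pair of type $(\alpha_i,\varphi)$. By Lemmas \ref{suff} and \ref{epd}(b), this extension equals $F_i$. This contradicts the maximality of $J$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $0\le\alpha\le\beta$ with $(\alpha,\beta)\notin\E\cup\U$, and let $F_1,F_2\in\C_0(I)$. The following statements are equivalent.
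\begin{enumerate}[(i)]
\item $\M_{F_1;\alpha}=\M_{F_2;\beta}$ on $I^2$.
\item $\M_{F_1;\alpha}=\M_{F_2;\beta}$ on a neighborhood of the diagonal of $I^2$.
\item Equation \eqref{PZ} holds on $I^2$ with $p=\frac2{2\alpha+1}$ and $q=\frac2{2\beta+1}$ for some, or equivalently for every, $\ell\in\,]0,\frac1{16}]$.
\item Either $\alpha=\beta$ and $F_1\sim F_2$, or there is a function $\varphi$ such that $F_1$ is of type $(\alpha,\varphi)$ and $F_2$ is of type $(\beta,\varphi)$.
\item Either $\alpha=\beta$ and $F_1\sim F_2$, or $\M_{F_1;\alpha}=\A_\varphi=\M_{F_2;\beta}$ on $I^2$ for some continuous strictly monotone function $\varphi$.
\end{enumerate}
For each $(\alpha,\beta)\in\E$, the implication {\rm(i)}$\Rightarrow${\rm(v)} is false on $I=\R_+$.
\end{theorem}

\begin{proof}
Lemma~\ref{pi} gives (i)$\Rightarrow$(iii)$\Rightarrow$(ii), and Lemma~\ref{suff} gives (iv)$\Rightarrow$(v). The implication (v)$\Rightarrow$(i) is clear.

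Assume (ii). If $\alpha=\beta$ and the pairs are equivalent on a subinterval, then Lemma~\ref{glob}(a) gives (iv). Otherwise, Proposition~\ref{reg} provides a subinterval to which Sections 5 and 6 apply. There $\dot R=0$, by Lemma~\ref{same} if $\lambda_1=\lambda_2$ and by Proposition~\ref{diff} if $\lambda_1\ne\lambda_2$. Lemmas \ref{flat} and \ref{glob}(b) now give (iv). The last assertion is Proposition~\ref{ex}.
\end{proof}

The classical cases show that the characterizations by quasiarithmetic means in \cite{LPZ,PZ} need no differentiability.

\begin{corollary}
Let $\alpha,\beta\in\{0,1\}$, and let $F_1,F_2\in\C_0(I)$ satisfy \eqref{EQ}. Unless $\alpha=\beta$ and $F_1\sim F_2$, the common mean is quasiarithmetic.
\end{corollary}

For the other parameters covered by the theorem, the arbitrary function $\varphi$ gives way to finitely many constants.

\begin{corollary}
Let $0\le\alpha\le\beta$, $(\alpha,\beta)\notin\E\cup\U$ and $\{\alpha,\beta\}\not\subseteq\{0,1\}$. Apart from the case $\alpha=\beta$, $F_1\sim F_2$, every solution of \eqref{EQ} is analytic and satisfies \eqref{lame} with a common polynomial $P$. If $\alpha<\beta$ and $I$ is bounded, then the two classes of means intersect exactly in the means $\A_\varphi$ with elliptic $\varphi$.
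\end{corollary}

\begin{proof}
By the theorem, it only remains to represent each such $\A_\varphi$ in each class. On a bounded interval we can choose $a>\frac16\alpha(2\alpha+1)\sup_IP''$. The solution $g$ of \eqref{lame} with $g=1$ and $g'=0$ at some point is then positive on $I$. For any independent solution $f$, the pair $(f,g)$ belongs to $\C_0(I)$, and Lemma~\ref{suff} applies.
\end{proof}

Finally, we return to the theorem of Alzer and Ruscheweyh. Let $\mathscr G_\alpha$ be the family of means $\M_{F;\alpha}$ on $\R_+$ with $F=(x^a,x^b)$, $a\ne b$, or $F=(x^a\log x,x^a)$. Then $\mathscr G_0$ and $\mathscr G_1$ are the Gini and Stolarsky families. Here $\U$ need not be excluded.

\begin{corollary}
Let $0\le\alpha<\beta$. Every member of $\mathscr G_\alpha\cap\mathscr G_\beta$ is a power mean if and only if $(\alpha,\beta)\notin\E$.
\end{corollary}

\begin{proof}
Necessity is Proposition~\ref{ex}. If $\alpha+\beta=1$, sufficiency follows from the theorem and homogeneity. Otherwise we use the coordinates of Section 6 near $(1,1)$. Dilations preserve the metric, the two families of coordinate curves, and the span of the components of each $F_i$. By the normalizations of $n$ and $z$, they act as maps $(z,n)\mapsto(cz+d,cn)$ which preserve $R$, $n^2E$ and $\chi$.

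If $c=1$ for all dilations, then $\dot R=0$. Otherwise $\chi=0$ and, after a translation of $z$, the solution is self-similar. Then $R=1$ by Lemma~\ref{self}. In both cases Lemma~\ref{flat} shows that the mean equals $\A_\varphi$ near $(1,1)$. Since dilations act affinely on $\varphi$, this is a power mean. Analyticity extends the equality to $\R_+^2$.
\end{proof}

Two questions remain open: whether Theorem~\ref{main} also holds for $(\alpha,\beta)\in\U\setminus\E$, and what the full set of solutions is for $(\alpha,\beta)\in\E$.

\begin{thebibliography}{99}

\bibitem{AR} H. Alzer and S. Ruscheweyh, \emph{On the intersection of two-parameter mean value families}, Proc. Amer. Math. Soc. \textbf{129} (2001), 2655--2662.

\bibitem{Bott} R. Bott, \emph{On a topological obstruction to integrability}, Global Analysis, Proc. Sympos. Pure Math. \textbf{16}, Amer. Math. Soc., 1970, 127--131.

\bibitem{Car} B. C. Carlson, \emph{Special Functions of Applied Mathematics}, Academic Press, 1977.

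\bibitem{HLP} G. H. Hardy, J. E. Littlewood and G. P\'olya, \emph{Inequalities}, Cambridge University Press, 1934.

\bibitem{KM} E. G. Kalnins and W. Miller, Jr., \emph{Lie theory and separation of variables. 11. The EPD equation}, J. Math. Phys. \textbf{17} (1976), 369--377.

\bibitem{KP1} T. Kiss and Zs. P\'ales, \emph{On a functional equation related to two-variable weighted quasi-arithmetic means}, J. Difference Equ. Appl. \textbf{24} (2018), 107--126.

\bibitem{KP2} T. Kiss and Zs. P\'ales, \emph{On a functional equation related to two-variable Cauchy means}, arXiv:1807.00662.

\bibitem{L99} L. Losonczi, \emph{Equality of two variable weighted means: reduction to differential equations}, Aequationes Math. \textbf{58} (1999), 223--241.

\bibitem{L03} L. Losonczi, \emph{Equality of two variable Cauchy mean values}, Aequationes Math. \textbf{65} (2003), 61--81.

\bibitem{LP08} L. Losonczi and Zs. P\'ales, \emph{Comparison of means generated by two functions and a measure}, J. Math. Anal. Appl. \textbf{345} (2008), 135--146.

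\bibitem{LP11} L. Losonczi and Zs. P\'ales, \emph{Equality of two-variable functional means generated by different measures}, Aequationes Math. \textbf{81} (2011), 31--53.

\bibitem{LPZ} L. Losonczi, Zs. P\'ales and A. Zakaria, \emph{On the equality of two-variable general functional means}, Aequationes Math. \textbf{95} (2021), 1011--1036.

\bibitem{P02} Zs. P\'ales, \emph{Problems in the regularity theory of functional equations}, Aequationes Math. \textbf{63} (2002), 1--17.

\bibitem{PZ} Zs. P\'ales and A. Zakaria, \emph{Characterizations of the equality of two-variable generalized quasiarithmetic means}, arXiv:2012.03588.

\bibitem{PZ1} Zs. P\'ales and A. Zakaria, \emph{On the equality problem of two-variable Bajraktarevi\'c means under first-order differentiability assumptions}, arXiv:2112.07396.

\bibitem{Sei} A. Seidenberg, \emph{Differential ideals in rings of finitely generated type}, Amer. J. Math. \textbf{89} (1967), 22--42.

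\bibitem{Soa} M. G. Soares, \emph{Projective varieties invariant by one-dimensional foliations}, Ann. of Math. \textbf{152} (2000), 369--382.

\end{thebibliography}

\end{document}
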